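\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\S{\mathbb S}
\def\LL{\mathbb L}
\def\HH{\mathbb H}
\def\cK{\mathcal K}
\def\cZ{\mathcal Z}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\DeclareMathOperator{\tr}{tr}

\title{On the splitting of isotopy classes of commutative presemifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isotopy class \emph{splits} if it contains two commutative presemifields which are not strongly isotopic. Marino and Polverino showed that this happens for one family of order $q^{2\ell}$, with $q\equiv-1\pmod 4$ and $\ell>1$ odd. In this paper we give a necessary and sufficient condition for splitting which applies to every commutative presemifield of odd order $p^n$ with $n\equiv2\pmod4$. In particular, if $p\equiv-1\pmod 4$ and there is a Baer involution, the class splits if and only if the middle nucleus has even degree over the center. Also, we prove that there are at least $3(p^{n/12}-1)/n$ split classes of order $p^n$ when $12\mid n$, whereas the known constructions give $O(n)$. Finally, we decide splitting for the Bierbrauer and the Cohen--Ganley families in all orders, and we correct the isotopy classification of the Budaghyan--Helleseth family.
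\end{abstract}

\section{Introduction}

A finite \emph{presemifield} $\S=(V,+,*)$ is a finite vector space $V$ over a prime field $\F_p$ with a bilinear multiplication having no zero divisors. It is a \emph{semifield} if it has an identity. An \emph{isotopism} from $(V,+,\circ)$ to $(V,+,*)$ is a triple $(M,N,L)$ of invertible $\F_p$--linear maps with
$$M(x)*N(y)=L(x\circ y)\qquad(x,y\in V).$$
It is \emph{strong} if $M=N$, and it is an \emph{autotopism} if the two multiplications coincide. Throughout, $p$ is odd and presemifields are commutative. We call \emph{index} of $\S$ the degree of the middle nucleus over the center in any semifield isotopic to $\S$.

The map $x\mapsto\frac12\,x*x$ is a planar Dembowski--Ostrom (DO) polynomial, and CCZ--equivalence of such polynomials amounts to strong isotopy of the presemifields \cite{BH}. Coulter and Henderson \cite{CH} proved that an isotopy class consists of at most two strong isotopy classes, and of only one if the index is odd. When there are two, we say that the class \emph{splits}.

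The first split class, of order $3^6$, was found by Zhou \cite{Zhou} with a computer. Marino and Polverino \cite{MP} proved that the semifields $P(q,\ell)$ of \cite{LMPT,Bi2}, of order $q^{2\ell}$ with $\ell>1$ odd, are isotopic to Budaghyan--Helleseth presemifields, and strongly isotopic to them exactly when $q\equiv1\pmod4$. This gives split classes for all $q\equiv-1\pmod 4$. Zhou and Pott \cite{ZP} obtained split classes of these orders for every odd $q$. Feng and Li \cite{FL} studied the isotopisms within the whole Budaghyan--Helleseth family, including even $\ell$. Andreoli et al.\ \cite{ABC} decided by computer which of the known classes of order $3^n$, $n\le11$, split. To our knowledge, all infinite series of split classes found so far come from the Budaghyan--Helleseth family, which has $O(n)$ classes of order $p^n$, and the proofs depend on the explicit multiplication.

\medskip

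In this paper we first treat \emph{all} presemifields of order $p^{2\ell}$ with $\ell$ odd. We prove that a class of even index splits unless the multiplication has one of two explicit shapes, which never split (Theorem \ref{thm:shapes}). For $p\equiv-1\pmod4$ this becomes a criterion in terms of Baer involutions (Theorem \ref{thm:baer}). It follows that the converse of the Coulter--Henderson theorem holds, for these $p$, for every planar DO polynomial with coefficients in $\F_{p^\ell}$. The split classes of \cite{MP} are a special case. The converse is false with no hypothesis at all (Remark \ref{rem:sharp}).

Next, we show that the number of split classes of order $p^n$ is exponential in $n$ when $12\mid n$, and that it is unbounded in fixed dimension $12$ over the center (Theorem \ref{thm:count}). In the last section we complete the solution of the splitting problem for the six published infinite families in which, as far as we know, an even index occurs. One of the results there corrects \cite[Thm.~4.1]{FL}.

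\section{Preliminary results}

Maps are composed from right to left, and $\tr$ denotes the absolute trace of a finite field. For a presemifield $\S=(V,+,*)$ put
\begin{align*}
\cK(\S)&=\{\lambda\in End(V,\F_p):\ (\lambda x)*y=x*(\lambda y)\text{ for all }x,y\},\\
\cZ(\S)&=\{\lambda\in\cK(\S):\ (\lambda x)*y=L(x*y)\text{ for some linear }L\text{ and all }x,y\}.
\end{align*}
If $\S$ has an identity, taking $y=1$ shows that these sets consist of the multiplications by the elements of the middle nucleus and of the center. A strong isotopism $(N,N,L)$ conjugates both sets by $N$, and every presemifield is strongly isotopic to a semifield. So $\cZ(\S)\subseteq\cK(\S)$ are always fields, and the index of $\S$ is $[\cK(\S):\cZ(\S)]$.

For $\lambda\in\cK(\S)^*$, let $\S_\lambda$ be the commutative presemifield with multiplication $(\lambda x)*y$. Since $\cK(\S)$ is commutative and $(\S_\lambda)_{\lambda^{-1}}=\S$, we have $\cK(\S_\lambda)=\cK(\S)$. The \emph{multiplier} of an isotopism $(M,N,L)$ is $MN^{-1}$. The next result is essentially contained in \cite{CH}.

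\begin{prop}\label{prop:CH}
Let $\S$ be a presemifield and let $\lambda$ be a nonsquare of $\cK=\cK(\S)$.
\begin{itemize}
\item[$i)$] Each commutative presemifield isotopic to $\S$ is strongly isotopic to $\S$ or to $\S_\lambda$.
\item[$ii)$] If $(M,N,L)$ is an autotopism, its multiplier lies in $\cK$ and $N$ normalizes $\cK$. The quadratic character of the multiplier is a homomorphism on the autotopism group.
\item[$iii)$] The class of $\S$ splits if and only if all autotopisms have square multiplier. If it does not split, some autotopism has multiplier $\lambda$.
\item[$iv)$] If the index is odd, the class does not split.
\end{itemize}
\end{prop}
\begin{proof}
Let $(M,N,L)$ be an isotopism from a commutative $\S'$ to $\S$. From $Mx*Ny=My*Nx$ we get $\mu=MN^{-1}\in\cK$. Hence $(N,N,L)$ is a strong isotopism from $\S'$ to $\S_\mu$, and $N\cK(\S')N^{-1}=\cK$. For $c\in\cK^*$ we have $(\mu c^2x)*y=(\mu cx)*(cy)$, so the strong isotopy class of $\S_\mu$ depends only on the quadratic character of $\mu$. This proves $i)$ and the first part of $ii)$. The product of two autotopisms with multipliers $\mu_1,\mu_2$ has multiplier $\mu_1\cdot N_1\mu_2N_1^{-1}$, which completes $ii)$. An autotopism with multiplier $\mu$ is the same thing as a strong isotopism from $\S$ to $\S_\mu$, whence $iii)$. If the index is odd, a nonsquare of $\cZ(\S)$ is a nonsquare of $\cK$, whence $iv)$.
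\end{proof}

Let $W(\S)$ be the space of symmetric bilinear forms $\varphi(x*y)$, where $\varphi:V\to\F_p$ is linear. This is the spread set of the symplectic version of $\S$ \cite{Kantor}. The field $\cK(\S)$ consists of the maps which are self-adjoint for all forms of $W(\S)$, and $\lambda\in\cK(\S)^*$ lies in $\cZ(\S)$ exactly when $W(\S_\lambda)=W(\S)$. Moreover, $\S'$ and $\S$ are strongly isotopic if and only if $W(\S')=W(\S)^N$ for an invertible $N$, where $b^N(x,y)=b(Nx,Ny)$.

\section{Presemifields of order $p^{2\ell}$, $\ell$ odd}

Let $\S=(V,+,*)$ have order $p^{2\ell}$, with $\ell$ odd, and suppose that its index is even. Then $\cK(\S)$ has a unique subfield $E$ of order $p^2$, and
$$\dim_EV=\ell,\qquad E\cap\cZ(\S)=\F_p,\qquad [\cK(\S):E]\text{ is odd}.$$
In particular, an element of $E$ is a square in $E$ if and only if it is a square in $\cK(\S)$. Write $\bar c=c^p$ for $c\in E$. For each autotopism $(M,N,L)$ the map $N$ normalizes $E$, so either $N(cx)=cN(x)$ or $N(cx)=\bar cN(x)$ identically. We call $N$, and the autotopism, \emph{linear} or \emph{antilinear} accordingly.

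Let $G$ be the group of autotopisms with multiplier in $E$, and write $(\lambda,N)$ for its element $(\lambda N,N,L)$. Note that $(c^{-2},c)\in G$ for all $c\in E^*$. By Proposition \ref{prop:CH}, the class of $\S$ fails to split exactly when $G$ contains an element with nonsquare multiplier.

We will use the following fact twice. Over a finite field of odd order the irreducible factors of $t^{2^j}-1$ have degree a power of $2$, so a product of such factors having odd degree has a root in the field. For $c\in E$ put $g_c(t)=(t-c)(t-\bar c)\in\F_p[t]$. Part $i)$ of the next lemma is a classical remark on autotopisms.

\begin{lemma}\label{lem:conj}
Let $(\lambda,N)\in G$ be linear.
\begin{itemize}
\item[$i)$] The characteristic polynomial of $\varepsilon\lambda N$ over $\F_p$ is the same for all eigenvalues $\varepsilon\in E$ of $N$.
\item[$ii)$] If $N^2=1$ and $N\ne\pm1$, then $\bar\lambda=-\lambda$.
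\end{itemize}
\end{lemma}
\begin{proof}
If $Nv=\varepsilon v$ with $v\ne0$, then $L(x*v)=(\lambda Nx)*(\varepsilon v)=(\varepsilon\lambda Nx)*v$. So the bijection $x\mapsto x*v$ conjugates $\varepsilon\lambda N$ to $L$, and $i)$ follows. In $ii)$, let $a$ and $b$ be the $E$--dimensions of the two eigenspaces of $N$. By $i)$, $g_\lambda^a\,g_{-\lambda}^b=g_{-\lambda}^a\,g_\lambda^b$. Since $a+b=\ell$ is odd, $a\neq b$. Hence $g_\lambda=g_{-\lambda}$, i.e.\ $\lambda+\bar\lambda=0$.
\end{proof}

\begin{prop}\label{prop:linear}
Suppose that $G$ contains a linear element with nonsquare multiplier. Then $p\equiv1\pmod4$, and $G$ contains a linear element $(\mu,J)$ with $\bar\mu=-\mu$, $J^2=1$ and $J\ne\pm1$.
\end{prop}
\begin{proof}
Let $(\lambda,N)$ be the given element. Passing to an odd power, we may assume that the orders of $\lambda$ and $N$ are powers of $2$. Since $\ell$ is odd, $N$ has an eigenvalue $c\in E$. Multiplying by $(c^2,c^{-1})$, we may also assume that $1$ is an eigenvalue of $N$. We have $N\ne1$, for otherwise $\lambda\in E\cap\cZ(\S)=\F_p$ would be a square in $E$.

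Let $2^{j+1}$ be the order of $N$ and put $(\mu,J)=(\lambda^{2^j},N^{2^j})$. The involution $J$ has eigenvalue $1$, so $J\ne\pm1$, and $\bar\mu=-\mu$ by Lemma \ref{lem:conj}. It remains to exclude $p\equiv-1\pmod4$.

In that case $\mu^2=-\mu\bar\mu$ is an element of $\F_p^*$ of $2$--power order, and $\mu\notin\F_p$, so $\mu^2=-1$. As $8\mid p^2-1$, the element $\mu$ is a square in $E$, and therefore $j\geq1$. Put $(\zeta,R)=(\lambda^{2^{j-1}},N^{2^{j-1}})\in G$. Then $\zeta$ has order $8$, $R$ has order $4$, and $\eta=\bar\zeta/\zeta=\mu^{(p-1)/2}$ satisfies $\eta^2=-1$. The map $R$ is diagonalizable over $E$. For $\varepsilon\in\{\pm1,\pm\eta\}$ let $m_\varepsilon=\dim_E\ker(R-\varepsilon)$. The irreducible polynomial $g_\zeta$ occurs in the characteristic polynomial of $\varepsilon\zeta R$ over $\F_p$ with multiplicity
$$d(\varepsilon)=m_{1/\varepsilon}+m_{\eta/\varepsilon}.$$
By Lemma \ref{lem:conj}, $d$ is constant on the eigenvalues of $R$. Since $d(\varepsilon)+d(-\varepsilon)=\ell$ is odd, $\varepsilon$ and $-\varepsilon$ are not both eigenvalues. So the set of eigenvalues is $\{1,\eta\}$ or $\{1,-\eta\}$. In the first case $d(1)=\ell$ and $d(\eta)=m_1<\ell$. In the second case $d(1)=m_1>0$ and $d(-\eta)=0$. Both are impossible.
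\end{proof}

\begin{prop}\label{prop:anti}
If $G$ contains an antilinear element, then it contains an antilinear element $(\lambda,N)$ with $N^2=1$ whose multiplier has the same quadratic character.
\end{prop}
\begin{proof}
Passing to an odd power, we may assume that the given element $(\lambda,N)$ has $2$--power order. The $E$--linear map $N^2$ commutes with the antilinear map $N$, so its characteristic polynomial over $E$ has coefficients in $\F_p$. Having odd degree, it has a root $c\in\F_p$. Choose $u\in E$ with $u\bar u=c^{-1}$ and replace $(\lambda,N)$ by $(u^{-2}\lambda,uN)$. This replaces $N^2$ by $c^{-1}N^2$. So we may assume that $N^2$ has $2$--power order and has eigenvalue $1$.

Now $(\lambda,N)^2=(\lambda\bar\lambda,N^2)$. If $N^2\ne1$, a power of this element is of the form $(\mu,J)$ with $\mu\in\F_p^*$, $J^2=1$ and $J\ne\pm1$. This contradicts Lemma \ref{lem:conj}.
\end{proof}

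We can now describe the classes which do not split. On $E^\ell$ the bar acts coordinatewise.

\begin{theorem}\label{thm:shapes}
Let $\S$ be a commutative presemifield of order $p^{2\ell}$, with $p$ and $\ell$ odd, and of even index. The class of $\S$ does not split if and only if $\S$ is strongly isotopic to a presemifield $(E^\ell,+,\circ)$, $E=\F_{p^2}$, of one of the following shapes.
\begin{itemize}
\item[\rm(I)] $x\circ y=\Phi(x,y)+c\,\Phi(\bar x,\bar y)$, where $\Phi:E^\ell\times E^\ell\to E^\ell$ is symmetric and $E$--bilinear, and $c\in E$ satisfies $c^{p+1}=-1$.
\item[\rm(II)] $p\equiv1\pmod4$ and $E^\ell=V_+\oplus V_-$ for nonzero $E$--subspaces $V_\pm$. The product $\circ$ is $E$--bilinear on $V_+\times V_+$ and on $V_-\times V_-$, and it is antilinear in each argument on $V_+\times V_-$.
\end{itemize}
\end{theorem}
\begin{proof}
In both shapes the scalars of $E$ belong to the field $\cK$. Take $\omega\in E^*$ with $\bar\omega=-\omega$. In (I), the element $\lambda=c\omega$ has norm $\omega^2$, a nonsquare of $\F_p$, so $\lambda$ is a nonsquare of $E$. Since $c\bar\lambda=\omega$, we have $(\lambda\bar x)\circ\bar y=\omega(x\circ y)$. In (II), $\omega^{(p^2-1)/2}=(-1)^{(p+1)/2}=-1$, so $\omega$ is a nonsquare of $E$. If $J$ acts as $\pm1$ on $V_\pm$, then $(\omega Jx)\circ(Jy)=\omega(x\circ y)$. So in both cases the class does not split.

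Conversely, suppose that $G$ contains an element with nonsquare multiplier. If it is linear, let $(\mu J,J,L)$ be given by Proposition \ref{prop:linear}, and let $V_\pm$ be the eigenspaces of $J$. Then $L^2=\mu^2\in\F_p$, and we make the target space of $*$ into an $E$--space by letting $\mu$ act as $L$. Identifying this space with $E^\ell$ amounts to a strong isotopism. We have $(\mu x)*y=\mu(x*y)$ if $x,y$ lie in the same eigenspace, and $(\mu x)*y=-\mu(x*y)$ if they lie in different ones. This is (II).

If the element is antilinear, by Proposition \ref{prop:anti} we may assume that $N^2=1$. In an $E$--basis of vectors fixed by $N$ we have $V=E^\ell$ and
\begin{equation}\label{eq:anti}
(\lambda\bar x)*\bar y=L(x*y).
\end{equation}
Here $L^2=\lambda\bar\lambda$ is a nonsquare of $\F_p$. Choose $\omega\in E$ with $\omega^2=\lambda\bar\lambda$, and let $\omega$ act on the target space as $L$. Put
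$$\Phi(x,y)=\tfrac12\big(x*y+\omega^{-1}((\omega x)*y)\big),\qquad \Phi'(x,y)=x*y-\Phi(x,y).$$
Both maps are symmetric, $\Phi$ is $E$--bilinear, and $\Phi'$ is antilinear in each argument. Comparing the antilinear parts of (\ref{eq:anti}), we get $\lambda\Phi(\bar x,\bar y)=\omega\Phi'(x,y)$. This is (I) with $c=\lambda/\omega$, since $c\bar c=\omega^2/(-\omega^2)=-1$.
\end{proof}

A \emph{Baer involution} of a presemifield is an autotopism $(M,N,L)$ of order $2$ in which $M$ and $N$ each fix exactly $\sqrt{|V|}$ vectors.

\begin{theorem}\label{thm:baer}
Let $\S$ be a commutative presemifield of order $p^{2\ell}$, with $p\equiv-1\pmod4$ and $\ell$ odd, and of even index. The class of $\S$ splits if and only if either $\S$ has a Baer involution or all its autotopisms are linear.
\end{theorem}
\begin{proof}
An autotopism $(M,N,L)$ with multiplier $c^2$, $c\in\cK(\S)$, yields the strong autotopism $(c^{-1}M,cN,L)\in G$.

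Suppose that the class does not split, and let $g\in G$ have nonsquare multiplier. By Proposition \ref{prop:linear}, $g$ is antilinear. Assume that there is a Baer involution $(\lambda N,N,L)$. The fixed space of $N$ has odd dimension over $\F_p$, so $N$ is antilinear. Hence $N$ induces the involutory automorphism on $\cK(\S)$, a field of order $r^2$, say. From $(\lambda N)^2=1$ we get $\lambda^{r+1}=1$, so $\lambda$ is a square. Thus $G$ contains an antilinear element $b$ with multiplier $1$. Then $gb$ is linear with nonsquare multiplier, against Proposition \ref{prop:linear}.

Suppose now that the class splits and that some autotopism is antilinear. Its multiplier is a square, so $G$ has an antilinear element. Proposition \ref{prop:anti} gives an antilinear $(\lambda N,N,L)\in G$ with $N^2=1$ and $\lambda$ a square. Then $\lambda\bar\lambda=a^2$ for some $a\in\F_p^*$, and $a^{-1}\lambda N$ is an antilinear involution. An antilinear involution fixes exactly $p^\ell$ vectors, so $(a^{-1}\lambda N,N,a^{-1}L)$ is a Baer involution.
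\end{proof}

\begin{cor}\label{cor:poly}
Let $q\equiv-1\pmod4$ and let $\ell$ be odd. Let $f$ be any planar DO polynomial of $\F_{q^{2\ell}}$ with coefficients in $\F_{q^\ell}$. Then the isotopy class of its presemifield defines two CCZ--inequivalent planar DO polynomials if and only if its index is even.
\end{cor}
\begin{proof}
Here $q$ is an odd power of a prime $p\equiv-1\pmod4$, and $N(x)=x^{q^\ell}$ gives a Baer involution $(N,N,N)$. Apply Theorem \ref{thm:baer} and $iv)$ of Proposition \ref{prop:CH}.
\end{proof}

The semifields $P(q,\ell)$ have index $2$, and their multiplication has coefficients in $\F_p$. So the split classes of \cite{MP} are instances of Corollary \ref{cor:poly}.

\begin{remark}\label{rem:sharp}
Shape (I) does occur with even index, so the condition on the coefficients cannot be dropped. One of the sporadic planar polynomials of $\F_{3^6}$ found by computer in \cite{ABC} is $f_\zeta=x^2+x^{10}+\zeta x^{30}$, where $\zeta$ has order $8$. For its presemifield $\S$ we have $\F_9\subseteq\cK(\S)$, and $\S_\zeta$ has planar polynomial $\zeta f_{\zeta^3}$. If this were $L\circ f_\zeta$, the terms $x^{2\cdot3^i}$ would force $L=\zeta$, which is false. Hence $\zeta\notin\cZ(\S)$ and the index is even. However, $f_{\zeta^3}(x^3)=f_\zeta(x)^3$, so the class does not split.

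The condition that $\ell$ be odd is also needed, by Proposition \ref{prop:nonsplit}: Dickson semifields have the Baer involution induced by $(x,y)\mapsto(x,-y)$ and never split. We have not been able to decide whether shape (II) ever occurs. If it does not, the proof of Theorem \ref{thm:baer} works for $p\equiv1\pmod4$ as well.
\end{remark}

\section{The number of split classes}

The presemifields of this section are obtained by writing the binomials of Bierbrauer \cite{Bi} in terms of a semilinear map (see Theorem \ref{thm:bier}) and letting the map vary. Irreducible semilinear maps are a well known source of semifields (see e.g.\ \cite{Ko}), and the binomials of order $q^3$ have been extended in a similar spirit in \cite{GK2}.

Let $q=p^e$, let $m\ge3$ be odd, and put $\LL=\F_{q^{2m}}$ and $V=\LL^2$. In this section $\bar c=c^{q^m}$. Let $\tau$ generate $Gal(\LL/\F_q)$ and put $c^\sigma=\bar c^{\,\tau}$. Then $\sigma$ has order $m$ and fixed field $\F_{q^2}$.

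Let $\cH$ be the space of alternating $\F_p$--bilinear forms $h$ on $V$ such that $h(cx,y)=h(x,\bar cy)$ for $c\in\LL$. These are the forms $h=\tr\circ H$, where $H$ is skew-Hermitian and linear in the first argument. Hence $|\cH|=q^{4m}=|V|$, and we identify the dual space of $\cH$ with $V$. For an invertible $\tau$--semilinear map $T$ of $V$, let $\HH(T)=(V,+,*)$ be defined by
$$x*y:\ h\in\cH\ \mapsto\ h(x,Ty)+h(y,Tx).$$

\begin{prop}\label{prop:planar}
Suppose that $T$ fixes no $1$--dimensional subspace of $V$, and that the determinant $D$ of its matrix is a nonsquare of $\LL$. Then $\HH(T)$ is a commutative presemifield.
\end{prop}
\begin{proof}
Let $x*y=0$ with $x\ne0$. The vectors $x$ and $x'=Tx$ form a basis, so we may write $y=a_1x+a_2x'$ and $Ty=b_1x+b_2x'$. For each skew-Hermitian $H$,
$$\tr\big(\bar b_1H(x,x)+(a_1+\bar b_2)H(x,x')+a_2H(x',x')\big)=0.$$
The three values of $H$ can be chosen independently, $H(x,x')$ in $\LL$ and the other two in $\{z:\bar z=-z\}$. Hence $a_2,b_1\in\F_{q^m}$ and $b_2=-\bar a_1$.

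On the other hand, $Ty=a_1^\tau x'+a_2^\tau Tx'$. Taking determinants with $x'$ and putting $\Delta=\det(x,x')$, we get $b_1\Delta=-a_2^\tau D\Delta^\tau$. The elements of $\F_{q^m}$ and $\Delta^\tau/\Delta$ are squares in $\LL$, and $D$ is not, so $a_2=0$. Then $a_1^\tau=b_2=-\bar a_1$, i.e.\ $a_1^\sigma=-a_1$. Since $\sigma$ has odd order, $a_1=0$, and so $y=0$.
\end{proof}

\begin{prop}\label{prop:iso}
Let $\HH(T)$ and $\HH(T')$ be presemifields, where $T$ and $T'$ have companion automorphisms $\tau$ and $\tau'$.
\begin{itemize}
\item[$i)$] $\cK(\HH(T))=\F_{q^2}$, $\cZ(\HH(T))=\F_q$, and $\HH(T)_\lambda=\HH(\bar\lambda T)$ for $\lambda\in\F_{q^2}^*$.
\item[$ii)$] If $\HH(T)$ and $\HH(T')$ are strongly isotopic, then $\tau'=\tau^{\pm1}$. When $\tau'=\tau$, they are strongly isotopic if and only if $T'=cN^{-1}TN$ for some $c\in\F_{q^m}^*$ and $N\in\Gamma L(2,\LL)$.
\end{itemize}
\end{prop}
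\begin{proof}
For $\lambda\in\F_{q^2}$ we have $h(\lambda x,Ty)+h(y,T\lambda x)=h(x,\bar\lambda Ty)+h(y,\bar\lambda Tx)$, which is symmetric in $x$ and $y$. Hence $\F_{q^2}\subseteq\cK(\HH(T))$ and $\HH(T)_\lambda=\HH(\bar\lambda T)$.

Since $m$ is odd, the skew-Hermitian forms span all sesquilinear forms over $\F_{q^2}$. Also, $H(x,Ty)$ is $\sigma$--semilinear in $y$. So the sum of the spaces $W(\HH(T)_\lambda)$, $\lambda\in\F_{q^2}^*$, is the space $\cC_\sigma$ of all forms
$$b_C(x,y)=\tr(x^tCy^\sigma+y^tCx^\sigma)=\tr\Big(x^t\big(Cy^\sigma+(C^ty)^{\sigma^{-1}}\big)\Big),$$
where $C$ is a $2\times2$ matrix over $\LL$. An additive map of $V$ is in a unique way a sum of semilinear maps with distinct automorphisms. As $\sigma\ne\sigma^{-1}$, the form $b_C$ determines $C$, and $\cC_\sigma$ determines $\{\sigma,\sigma^{-1}\}$.

The radical of $b_C$ is given by $Cy^\sigma+(C^ty)^{\sigma^{-1}}=0$. If $C$ is invertible, it is the fixed set of a $\sigma^2$--semilinear map, so it has at most $q^4<q^{2m}$ elements. If $C=u(v^\sigma)^t$ has rank one, the equation reads
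$$u\,(v^ty)^\sigma+v\,(u^ty)^{\sigma^{-1}}=0.$$
For independent $u,v$ this forces $y=0$. For $v=cu$, put $z=u^ty$ and $w=cz\,z^{\sigma^{-1}}$. The equation gives $w^\sigma=-w$, so $z=0$, and the radical is $\{y:u^ty=0\}$. Thus the radicals of order $q^{2m}$ of the forms of $\cC_\sigma$ are precisely the $1$--dimensional $\LL$--subspaces of $V$.

An element of $\cK(\HH(T))$ is self-adjoint for all forms of $\cC_\sigma$. So it preserves each $1$--dimensional subspace, and it is a scalar $c\in\LL$. Comparing the $\sigma$--semilinear parts of $b_C(cx,y)=b_C(x,cy)$, we get $c=c^\sigma$. Hence $\cK(\HH(T))=\F_{q^2}$.

Each $N\in\Gamma L(2,\LL)$ preserves $\cH$ and $\cC_\sigma$, and $W(\HH(T))^N=W(\HH(N^{-1}TN))$. Also $W(\HH(cT))=W(\HH(T))$ for $c\in\F_{q^m}^*$. This proves the sufficiency in $ii)$.

Conversely, let $W(\HH(T'))=W(\HH(T))^N$ with $N$ additive. Then $N$ normalizes $\F_{q^2}$, so $\cC_{\sigma'}=\cC_\sigma^N$. Hence $N$ permutes the $1$--dimensional subspaces, and therefore $N\in\Gamma L(2,\LL)$. It follows that $\cC_{\sigma'}=\cC_\sigma$, so $\tau'=\tau^{\pm1}$.

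If $\tau'=\tau$, replace $T$ by $N^{-1}TN$, so that $W(\HH(T'))=W(\HH(T))$ and $T'=RT$ with $R\in GL(2,\LL)$. Since $b_C$ determines $C$, the form $H(x,Ry)$ is skew-Hermitian whenever $H$ is. This means that $R$ is self-adjoint for every $H$. Taking $H$ of rank one, we see that $R$ preserves each $1$--dimensional subspace. So $R$ is a scalar $c$, and $c=\bar c$. This proves $ii)$, and the case $T'=\bar\lambda T$ gives $\cZ(\HH(T))=\F_{q^2}\cap\F_{q^m}=\F_q$.
\end{proof}

The map $T^{2m}$ is $\LL$--linear and commutes with $T$. So its trace $a(T)$ and its determinant $b(T)$ belong to $\F_q$.

\begin{prop}\label{prop:split}
If $\HH(T)$ is a presemifield, and $a(T)\ne0$ or $p\equiv1\pmod4$, then the class of $\HH(T)$ splits.
\end{prop}
\begin{proof}
For $c\in\LL$ we have $(cT)^{2m}=N_{\LL/\F_q}(c)\,T^{2m}$. This norm is a square if $c\in\F_{q^m}$, and it is a nonsquare $\nu$ if $c=\bar\lambda$ with $\lambda$ a nonsquare of $\F_{q^2}$. If the class does not split, Proposition \ref{prop:iso} gives $r\in\F_q^*$ and $i\geq0$ with
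$$\nu\,a(T)=r^2a(T)^{p^i},\qquad \nu^2\,b(T)=r^4b(T)^{p^i}.$$
The first equation forces $a(T)=0$. If $p\equiv1\pmod4$, the second says that $\nu^2$ is a fourth power, which is false because $4\mid q-1$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $q=p^e$ be odd and let $m\ge3$ be odd. There are at least
$$\frac{\phi(m)\,(q-1)}{8e}$$
split isotopy classes of commutative semifields of order $q^{4m}$ with center $\F_q$, where $\phi$ is Euler's function. In particular, if $12\mid n$ there are at least $3(p^{n/12}-1)/n$ split classes of order $p^n$.
\end{theorem}
\begin{proof}
For a nonsquare $\beta\in\LL$ let $T_\beta(x_1,x_2)=(\beta x_2^\tau,x_1^\tau)$. Then $T_\beta^{2m}=\mathrm{diag}(\theta,\theta^q)$, where $\theta=N_{\LL/\F_{q^2}}(\beta)$ runs over all nonsquares of $\F_{q^2}$. If $T_\beta x=cx$ with $x\neq0$, then $T_\beta^{2m}$ has the eigenvalue $N_{\LL/\F_q}(c)\in\F_q$, whereas $\theta\notin\F_q$. Also $D=-\beta$ is a nonsquare. So $\HH(T_\beta)$ is a presemifield by Proposition \ref{prop:planar}.

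The element $\theta^{q-1}$ takes $(q+1)/2$ values, and by Proposition \ref{prop:split} the class splits whenever $\theta^{q-1}\neq-1$. By Propositions \ref{prop:CH} and \ref{prop:iso}, the isotopy class determines $\{\tau,\tau^{-1}\}$. For fixed $\tau$, it also determines $\theta$ up to a factor in $\F_q^*$ and an automorphism of $\F_{q^2}$. So it accounts for at most $2e$ values of $\theta^{q-1}$. Each of the $\phi(m)/2$ pairs $\{\tau,\tau^{-1}\}$ therefore gives at least $(q-1)/(4e)$ split classes. The last assertion is the case $m=3$, $e=n/12$.
\end{proof}

\section{Splitting in the known families}

We use the orders of the nuclei as recorded in \cite{ABC,GK,MP2}. Field automorphisms are identified with powers of $p$. Four of the six families are represented, for a finite field $F$ with automorphisms $\sigma$ and $\tau$, by planar maps of $F^2$ of the form
$$f_{B,A}(x,y)=(x^{\sigma+1}+By^{\sigma+1},\ x^\tau y+Axy^\tau)$$
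(see \cite[Table 1]{GK}). Let $\S(B,A)$ be the corresponding presemifield. The substitution $y\mapsto sy$ shows that
\begin{equation}\label{eq:scale}
\S(B,A)\text{ is strongly isotopic to }\S(Bs^{\sigma+1},As^{\tau-1})\qquad(s\in F^*).
\end{equation}

\begin{lemma}\label{lem:twist}
Let $E$ be a subfield of $F$ fixed elementwise by $\sigma$. If $A\ne0$, assume that $\tau$ has order $2$ on $E$. Then the maps $(x,y)\mapsto(\lambda x,\lambda^\tau y)$, $\lambda\in E$, belong to $\cK(\S(B,A))$. If $\lambda$ is a nonsquare of $E$, then $\S(B,A)_\lambda$ is strongly isotopic to $\S(B,-A)$.
\end{lemma}
\begin{proof}
The product of $(\lambda x,\lambda^\tau y)$ and $(u,v)$ is
$$\big(\lambda(x^\sigma u+xu^\sigma)+B\lambda^\tau(y^\sigma v+yv^\sigma),\ \ \lambda^\tau(x^\tau v+u^\tau y)+A\lambda(xv^\tau+uy^\tau)\big).$$
It is symmetric, and up to scaling the two components it is the product of $\S(B\lambda^{\tau-1},A\lambda^{1-\tau})$. Let $\tau$ act on $E$ as $z\mapsto z^r$, where $|E|=r^2$ if $A\neq 0$, and put $s=\lambda^{(1-r)/2}$. By (\ref{eq:scale}) we obtain $\S(B,As^{r+1})$. If $A\ne0$, then $s^{r+1}=\lambda^{(1-r^2)/2}=-1$.
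\end{proof}

The next statement is due to Zhou and Pott \cite{ZP} for their family, and for the family of G\"olo\u glu and K\"olsch it is closely related to the isotopy results of \cite[Sec.~6]{GK}. We include the short proof.

\begin{prop}\label{prop:nonsplit}
The classes of the Dickson semifields, of the Zhou--Pott semifields with $\tau\ne1$, and of the G\"olo\u glu--K\"olsch semifields of \cite{GK} do not split. No class of dimension at most $4$ over the center splits.
\end{prop}
\begin{proof}
In the three families the middle nucleus has the order of the fixed field $E$ of $\sigma$. In the first two $A=0$, and Lemma \ref{lem:twist} applies directly.

In the third, $F=\F_{Q^2}$, $\sigma$ has odd order, $\tau=\sigma Q$, $B$ is a nonsquare and $AB\in\F_Q^*$. By Lemma \ref{lem:twist} it is enough to show that $\S(B,A)$ is strongly isotopic to $\S(B,-A)$. It is strongly isotopic to $\S(B^Q,A^Q)$. Since $\gcd(\sigma+1,Q^2-1)=2$, there is $s$ with $s^{\sigma+1}=B^{1-Q}$. The element $\varepsilon=s^{Q+1}$ satisfies $\varepsilon^{(\sigma+1)/2}=B^{(1-Q^2)/2}=-1$. Hence $\varepsilon^2=1$ and $\varepsilon=-1$. Now (\ref{eq:scale}) turns $\S(B^Q,A^Q)$ into $\S(B,A')$ with $A'B=ABs^{\sigma+\tau}=AB\varepsilon^\sigma=-AB$.

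Finally, a semifield of even index and of dimension at most $4$ over its center $\F_q$ has order $q^4$ and middle nucleus $\F_{q^2}$. By \cite{BLB}, a commutative semifield of odd order $q^{2k}$ with center $\F_q$ and middle nucleus $\F_{q^k}$, where $q\ge4k^2-8k+2$, is isotopic to a field or to a Dickson semifield. For $k=2$ this applies to every odd $q$.
\end{proof}

\subsubsection*{The Budaghyan--Helleseth presemifields}

Let $\ell>1$, $\gcd(\ell,d)=1$ and $\ell+d$ odd. The presemifield $BH(q,\ell,d)$ has planar polynomial
$$X^{q^\ell+1}+\big(\beta X^{q^d+1}+(\beta X^{q^d+1})^{q^\ell}\big)\,\omega$$
over $\F_{q^{2\ell}}$, where $\beta$ is a nonsquare and $\omega^{q^\ell}=-\omega\neq0$. Its center is $\F_q$. By \cite[Sec.~2 and Thm.~3.1]{FL}, its strong isotopy class does not depend on $\beta$ and $\omega$, and it is unchanged when $d$ is replaced by $2\ell-d$. Moreover, for $\ell>2$, distinct values $0<d<\ell$ give distinct strong isotopy classes. For odd $\ell$ the class splits (\cite{ZP}, see also \cite[Sec.~4]{FL}), and for $\ell=2$ it does not, by Proposition \ref{prop:nonsplit}.

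\begin{theorem}\label{thm:BH}
Let $\ell\ge4$ be even. For every odd $q$, the presemifields $BH(q,\ell,d)$ and $BH(q,\ell,\ell-d)$, $0<d<\ell$, are isotopic and not strongly isotopic. For fixed $q$ and $\ell$ the family consists of exactly $\phi(\ell)/2$ isotopy classes, and all of them split.
\end{theorem}
\begin{proof}
Since $q^\ell\equiv1\pmod4$, the element $\omega$ is a nonsquare of $\F_{q^{2\ell}}$, and we may take $\beta=\omega^{-1}$. Writing $X=x+\omega y$ with $x,y\in F=\F_{q^\ell}$, the polynomial becomes
$$(x^2-\omega^2y^2)+2\big(x^{q^d}y+Axy^{q^d}\big)\,\omega,\qquad A=\omega^{q^d-1}.$$
So $BH(q,\ell,d)$ is strongly isotopic to $\S(-\omega^2,A)$, with $\sigma=1$ and $\tau=q^d$. Replacing $d$ by $d+\ell$ does not change $\tau$ on $F$, and it changes $A$ into $-A$. As $d$ is odd, Lemma \ref{lem:twist} applies with $E=\F_{q^2}$. Hence $BH(q,\ell,d)$ is isotopic to $BH(q,\ell,\ell+d)$, and so to $BH(q,\ell,\ell-d)$.

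Since $\gcd(\ell,d)=1$ and $\ell>2$, we have $d\ne\ell-d$, and the two are not strongly isotopic. By Proposition \ref{prop:CH}, the $\phi(\ell)$ strong isotopy classes form exactly $\phi(\ell)/2$ isotopy classes.
\end{proof}

\begin{remark}
For $q\equiv1\pmod4$ this is in \cite[Thm.~4.1]{FL}. For $q\equiv-1\pmod4$ it is stated there that the two presemifields are not isotopic, and that there are $\phi(\ell)$ classes. The explicit isotopism of Lemma \ref{lem:twist} shows that this part of the statement has to be corrected.
\end{remark}

Together with the odd case and Propositions \ref{prop:CH} and \ref{prop:nonsplit}, this gives the exact range of dimensions. The existence part is also implicit in \cite[Sec.~4]{FL}.

\begin{cor}
For odd $q$, a split class of order $q^n$ with center $\F_q$ exists if and only if $n$ is even and $n\ge6$.
\end{cor}

\subsubsection*{The Bierbrauer presemifields}

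Let $Q=p^k$, let $2k/\gcd(2k,s)$ be odd, let $p^s\equiv Q\equiv1\pmod4$, and let $\alpha$ be a primitive element of $\F_{Q^4}$. By \cite{Bi}, the binomial
$$f(X)=X^{p^s+1}-\alpha^{Q-1}X^{Q^3+p^sQ}$$
is planar over $\F_{Q^4}$.

\begin{theorem}\label{thm:bier}
The class defined by $f$ splits if and only if $k\nmid s$ and $p\equiv1\pmod4$.
\end{theorem}
\begin{proof}
Put $e=\gcd(k,s)$, $q=p^e$ and $m=k/e$. Then $m$ is odd, $s/e$ is even and $q\equiv1\pmod4$. If $k\mid s$, the dimension over the center is at most $4$, and Proposition \ref{prop:nonsplit} applies. So let $m\ge3$, and regard $V=\F_{Q^4}$ as a plane over $\LL=\F_{Q^2}$.

The $Q^4$ forms $h_a(X,Y)=\tr\big(a(X^{Q^3}Y-XY^{Q^3})\big)$, $a\in V$, are distinct and belong to $\cH$, so they exhaust it. The automorphism $\rho=p^sQ$ generates $Gal(\F_{Q^4}/\F_q)$. Let $T_\gamma(X)=\gamma X^\rho$. For $\gamma=\alpha^Q$ we have $h_a(X,T_\gamma X)=-\tr(a\alpha f(X))$. So the presemifield of $f$ is strongly isotopic to $\HH(T_\gamma)$. If $p\equiv1\pmod4$, the class splits by Proposition \ref{prop:split}.

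Let $p\equiv-1\pmod4$, and let $\mathrm n$ be the norm from $\F_{Q^4}$ to $\F_q$. Conjugating $T_\gamma$ by $X\mapsto uX$ multiplies $\gamma$ by $u^{\rho-1}$, an arbitrary element of norm $1$. Multiplying $T_\gamma$ by an element of $\F_Q^*$ multiplies $\mathrm n(\gamma)$ by an arbitrary fourth power. By Proposition \ref{prop:iso}, the strong isotopy class of $\HH(T_\gamma)$ therefore depends only on $\mathrm n(\gamma)$ modulo fourth powers.

If $\lambda$ is a nonsquare of $\F_{q^2}$, both $\mathrm n(\bar\lambda)=(\lambda^{q+1})^{2m}$ and $\mathrm n(\gamma)^{p-1}$ are squares which are not fourth powers. Hence $\HH(T_\gamma)_\lambda=\HH(T_{\bar\lambda\gamma})$ is strongly isotopic to $\HH(T_{\gamma^p})$. Since $T_{\gamma^p}$ is conjugate to $T_\gamma$ under $X\mapsto X^p$, the class does not split.
\end{proof}

\subsubsection*{The Cohen--Ganley semifields}

Let $F=\F_{3^m}$, $m\ge3$, and let $\alpha\in F$ be a nonsquare. The semifield of \cite{CG} is $F^2$ with multiplication
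$$(a,b)*(c,d)=\big(ac+\alpha bd+\alpha^3(bd)^9,\ ad+bc+\alpha(bd)^3\big).$$
Here $\cK$ is the field $F$ of scalars and $\cZ=\F_3$. The case $m=4$ of the next result was found by computer in \cite{ABC}.

\begin{theorem}
The class of the Cohen--Ganley semifield of order $3^{2m}$, $m\ge3$, splits if and only if $m$ is even.
\end{theorem}
\begin{proof}
For odd $m$ the index is odd. Let $m\ge4$ be even and let $(\lambda N,N,L)$ be an autotopism. Then $N$ is $F$--semilinear, with companion automorphism $\varphi=3^i$, say. We must show that $\lambda$ is a square.

Identify $(a,b)$ with the linear form $aX+bY$, and $s=(s_1,s_2,s_3)$ with the quadratic form $s_1X^2+s_2XY+s_3Y^2$. Then $x*y=\pi(xy)$, where
$$\pi(s)=(s_1+\alpha s_3+\alpha^3s_3^9,\ s_2+\alpha s_3^3).$$
The kernel of $\pi$ consists of the forms $s(t)=(-\alpha t-\alpha^3t^9,\,-\alpha t^3,\,t)$, $t\in F$. Let $\Psi$ be the semilinear map on quadratic forms with $\Psi(xy)=\lambda N(x)N(y)$. Since $\pi\Psi=L\pi$, there is an additive bijection $\Lambda$ of $F$ with $\Psi(s(t))=s(\Lambda(t))$.

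Put $u=t^\varphi$. The coordinates of $\Psi(s(t))$ are $F$--linear combinations of $u,u^3,u^9$. Hence so are $\Lambda(t)$, $\Lambda(t)^3$ and $\Lambda(t)^9$. As $m\ge4$, the functions $u,u^3,u^9,u^{27}$ are independent, and this forces $\Lambda(t)=cu$ for some $c\in F^*$. The forms $s(t)$ span $F^3$, so the third coordinate of $\Psi(s)$ is $cs_3^\varphi$ for every $s$. Taking $s=Y^2$, we see that $c/\lambda$ is a square.

The discriminant of $s(t)$ is $\alpha t^2+\alpha^2t^6+\alpha^3t^{10}$, and $\mathrm{disc}\,\Psi(s)=\kappa\,(\mathrm{disc}\,s)^\varphi$ for a constant $\kappa$. Comparing the coefficients of $u^2$ and $u^6$, we obtain $\alpha c^2=\kappa\alpha^\varphi$ and $\alpha^2c^6=\kappa\alpha^{2\varphi}$. Therefore
$$c^4=\alpha^{3^i-1}.$$
Since $8\mid 3^m-1$ and $\alpha$ is a nonsquare, $4\mid3^i-1$. Then $i$ is even and $8\mid3^i-1$. So $c^4$ is an eighth power, $c$ is a square, and $\lambda$ is a square as well.
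\end{proof}

\end{document}
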